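\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,enumerate}
\usepackage{a4,parskip,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\MW}{MW}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\hgt}{ht}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Criterion}[Theorem]{Criterion}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\title[$\Q$-homology projective planes and bitangents]
{Gorenstein $\Q$-homology projective planes and bitangent parabolas}
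\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Sch\"utt's theorem on the moduli of Gorenstein
$\Q$-homology projective planes with numerically trivial canonical class.
Vinberg's chamber provides an elliptic fibration adapted to the
exceptional curves, for all 31 root types at once.
The moduli curves are then obtained by drawing tangents to the branch curves
of the extremal rational elliptic surfaces.
All computations can be done by hand.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

A $\Q$-homology projective plane is a normal projective surface with the
Betti numbers of $\PP^2$.
The smooth ones other than $\PP^2$ are the fake projective planes,
discovered by Mumford \cite{Mumford} and enumerated in \cite{PY}, \cite{CS}.
Many more examples appear once rational double points are allowed.
Those with anti-ample canonical class were classified by Ye \cite{Ye}.

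If the canonical class is numerically trivial, the minimal resolution is an
Enriques surface $Y$, and the nine exceptional curves span a root lattice $R$.
One says that $Y$ \emph{supports} the maximal root type $R$.
Hwang, Keum and Ohashi \cite{HKO} showed that $R$ is one of the 31 lattices
in the first column of Table \ref{T:fam}, and they realized 29 of them.
Sch\"utt \cite{S1} then determined all the surfaces.
To state his result, let $\cM_R$ be the locus of surfaces supporting $R$
in the moduli space $\cM$ of Enriques surfaces.

\begin{Theorem}[Sch\"utt]
\label{thm}
Let $R$ be one of the 31 maximal root types.
\begin{enumerate}[(i)]
\item
The locus $\cM_R$ is non-empty and of pure dimension one.
\item
It has at most three irreducible components, and exactly three if
$R=A_7+2A_1$.
\item
Each component is swept out, up to finitely many points, by a family of
Enriques surfaces which has rational base and is defined over $\Q$.
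\item
These families have explicit equations, given in Table \ref{T:fam}.
\end{enumerate}
\end{Theorem}

The purpose of this paper is to give a simpler proof.
We keep Sch\"utt's idea of building $Y$ from an extremal rational elliptic
surface by the base change construction of Kond\=o \cite{Kondo}
(see also \cite{HS}).
In \cite{S1}, and in its sequel \cite{S2}, the fibration comes from a separate
gluing computation for each root type.
The resulting isotropic vectors are not known to be nef, so the curves have to
be followed through reflections, and competing fiber configurations have to be
compared. The families are then found by solving discriminant equations.
These last steps are written out for sample types only.

We replace them by two observations.
First, the isotropic vector of Vinberg's chamber has minimal degree with respect
to $R^\perp$. A suitable conjugate of it is therefore nef,
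with eight of the nine curves as fiber components and the ninth as a bisection
(Proposition \ref{prop:E}).
Secondly, the bisection corresponds to a bitangent of the branch curve of the
Jacobian, and a moving bitangent cannot have any further contact
(Lemma \ref{lem:env}).
All but six of the families are then found by solving linear equations,
and those six come from the single identity \eqref{eq:Phi}.

The tools are classical.
Shimada \cite{Shimada} used Vinberg's chamber to describe the primitive closure
of $R$ in his computer-aided classification of rational double points on
Enriques surfaces, and isotropic vectors of minimal degree are a standard
device from \cite{CD}.
Lemma \ref{lem:fibers} is a version of a criterion in \cite{S2}.
Tangencies with the branch curve have been used to produce sections and
multisections, for instance in \cite{BT}, \cite{Tokunaga},
and Lemma \ref{lem:env} is the usual argument for projective biduality.
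As in \cite{S1}, components are told apart by the discriminants of the
K3 covers.

Section \ref{s:latt} constructs the fibration.
Sections \ref{s:base} and \ref{s:RES} set up the base change construction and
the extremal surfaces.
Bitangents are studied in Section \ref{s:bit} and enumerated in
Section \ref{s:fam}. Section \ref{s:comp} completes the proof of
Theorem \ref{thm}.

\subsubsection*{Conventions}
The ground field is $\C$; other algebraically closed fields of characteristic
zero are covered by the Lefschetz principle.
Root lattices are negative-definite, and $D_2=2A_1$, $D_3=A_3$.
For the basic theory of Enriques surfaces and of elliptic surfaces we refer to
\cite[Ch.~VIII]{BHPV} and \cite{SSh}.

\section{Maximal root types and elliptic fibrations}
\label{s:latt}

Throughout, $Y$ is an Enriques surface and $\cR$ is a set of nine
$(-2)$-curves on $Y$ spanning one of the 31 root types $R$.

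\begin{Lemma}
\label{lem:def}
The locus $\cM_R$ has no isolated points.
\end{Lemma}

\begin{proof}
The Kuranishi space of $Y$ is smooth of dimension $10$ and maps to $\cM$ with
finite fibers. The normal bundle of a $(-2)$-curve has $h^0=0$ and $h^1=1$,
so the curve persists over the zero locus of one equation.
Hence all nine curves persist over a germ of positive dimension.
\end{proof}

\subsection{Vinberg's chamber}

By \cite{Vinberg}, the lattice $\Num(Y)\cong U+E_8$ has a basis of roots with
diagram
\[
\begin{array}{ccccccccccc}
&&&& e_1\\
&&&& |\\
e_2&-&e_3&-&e_4&-&e_5&-&\cdots&-&e_{10}
\end{array}
\]
which is a system of simple roots for the group $W$ generated by the
reflections in all roots.
Given $h$ with $h^2>0$, the basis can be chosen such that $h.e_i\geq 0$
for all $i$. We use two general facts on Coxeter groups
\cite[Ch.~5]{Humphreys}.
Every root is, up to sign, a non-negative combination of the $e_i$.
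If $v.e_i\geq0$ for all $i$, then $g(v)-v$ is such a combination for
every $g\in W$.

\begin{Proposition}
\label{prop:E}
There are a half-pencil $E$ on $Y$ and a curve $B\in\cR$ such that $E.B=1$,
the other eight curves of $\cR$ are orthogonal to $E$,
and one of the following holds:
\begin{enumerate}[(a)]
\item
$B$ spans a summand $A_1$ of $R$;
\item
$B$ is an end vertex of a summand $A_k$, $k\geq 2$;
\item
$R$ is a sum of lattices $D_l$, $l\geq2$, the largest being $D_k$ with
$k\geq4$, and $B$ is the end vertex of a longest arm of $D_k$;
\item
$R=3A_3$, and $B$ is the middle vertex of a summand.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $h$ be the orthogonal projection of an ample class to $R^\perp\otimes\Q$.
It is obtained by adding a non-negative combination of the curves in $\cR$,
since inverse Cartan matrices have non-negative entries. Hence $h^2>0$ and
\begin{equation}
\label{eq:pos}
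h.\Gamma>0\quad\text{for every irreducible curve }\Gamma\notin\cR .
\end{equation}
Choose the basis with all $h.e_i\geq0$.
The null vector $\delta$ of the extended Dynkin diagram
$\tilde E_8=\{e_1,\dots,e_9\}$ is primitive and isotropic, with
$\delta.e_{10}=1$. Therefore
\begin{equation}
\label{eq:min}
h.g(\delta)\geq h.\delta>0\quad\text{for all } g\in W.
\end{equation}

The roots orthogonal to $h$ form a root system whose simple roots are the $e_i$
with $h.e_i=0$. It contains $\cR$, so it has rank nine, and exactly one vertex
$e_j$, $j\neq10$, is omitted.
Let $\Sigma$ be its irreducible component containing $e_{10}$.
Then $\Sigma$ has type $D_9$ if $j=2$, and type $A$ otherwise.
In the standard coordinates of $\Sigma$, pairing with $\delta$ is a coordinate
function, and $\delta$ is orthogonal to the other components.

A root system of type $A$ has no proper subsystem of full rank, so for $j\neq2$
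the component $\Sigma$ spans a summand of $R$.
The subsystems of full rank in $D_9$ are the sums of $D_l$'s given by
partitions of the nine coordinates into blocks of size $l\geq2$.
The largest block has size $k\geq3$. If $k=3$, then $R=3A_3$, because
$A_3+6A_1$ is not among the 31 types.

If $j=2$, move $\delta$ by the Weyl group of $\Sigma$ so that its coordinate
belongs to a largest block. In all cases, move it next by the Weyl group of $R$
so that it becomes non-negative on $\cR$.
The resulting class $E$ has the stated intersection numbers, and
$h.E=h.\delta$.

Suppose that $E.\Gamma<0$ for an irreducible curve $\Gamma$.
Then $\Gamma$ is a $(-2)$-curve outside $\cR$. By \eqref{eq:pos}, the
reflection $E+(E.\Gamma)\Gamma$ has smaller degree than $E$ with respect to $h$,
contrary to \eqref{eq:min}.
Thus $E$ is nef, primitive and isotropic, i.e.\ the class of a half-pencil.
\end{proof}

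\begin{Example}[$R=A_8+A_1$]
If $R$ is primitive in $\Num(Y)$, then $j=3$, and we are in case (b) with
$A_7+A_1$ in the fibers.
Otherwise $j=9$, and we are in case (a) with $A_8$ in the fibers.
\end{Example}

\subsection{The reducible fibers}

The Jacobian $S$ of the fibration $|2E|$ is a rational elliptic surface with
the same fiber types, up to multiplicity.
By a \emph{neighbor} we mean a curve of $\cR\setminus\{B\}$ meeting $B$.
There is none in case (a), one in cases (b) and (c), and two in case (d).

\begin{Lemma}
\label{lem:fibers}
Each reducible fiber $F$ of $|2E|$ has exactly one component $\Theta\notin\cR$,
and $S$ is extremal, i.e.\ $\MW(S)$ is finite.
\begin{enumerate}[(i)]
\item
If $F$ is not multiple and contains at most one neighbor, then $\Theta$ is a
simple component, and $B$ meets $F$ only in $\Theta$ and the neighbor, if any.
\item
If $F$ contains two neighbors, then $Y$ also supports $D_6+A_3$.
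\end{enumerate}
\end{Lemma}

\begin{proof}
Eight curves of $\cR$ lie in fibers, and they fill no fiber because $R$ is
definite. The Shioda--Tate formula for $S$ gives the first assertion.
The bisection $B$ splits into two sections on the K3 cover, so it meets a
non-multiple fiber in simple components only. Since $B.F=2$, this proves (i).

In (ii) we have $R=3A_3$, and $F$ is not multiple.
The two neighbors are simple components which meet no component of $F$ but
$\Theta$. Hence $F$ has type $I_n^*$.
Its remaining components form $D_{n+2}$, so $n=1$.
Exchanging one neighbor for $\Theta$ turns $\cR$ into $D_6+A_3$.
\end{proof}

The surfaces in (ii) will be found under the root type $D_6+A_3$, so
\emph{we assume from now on that no fiber contains two neighbors}.
Multiple fibers have type $I_n$, so Lemma \ref{lem:fibers} shows that the
reducible fibers of $S$ are the extended Dynkin diagrams of the connected
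components of $\cR\setminus\{B\}$.

\section{The base change construction}
\label{s:base}

Write a rational elliptic surface in minimal Weierstrass form
\[
S:\quad y^2=f(t,x)=a_0x^3+a_2x^2+a_4x+a_6,\qquad a_i\in\C[t],\ \deg a_i\leq i.
\]
The \emph{branch curve} $C=\{f=0\}$ lies in the total space of
$\mathcal O_{\PP^1}(2)$, with coordinates $(1/t,x/t^2)$ at infinity.
It has one singular point for each reducible fiber, of the same $ADE$ type.
A \emph{parabola} is a section
\[
H:\quad x=\xi(t),\qquad\deg\xi\leq2.
\]
Polynomials of degree at most two are regarded as binary quadratic forms,
so they may vanish at $\infty$.

\begin{Definition}
\label{def:adm}
Let $q$ be a quadratic form with distinct zeros, and call the fibers over
these zeros \emph{ramified}. The pair $(H,q)$ is \emph{admissible} if
\begin{equation}
\label{eq:qb}
f(t,\xi(t))=q(t)\,b(t)^2
\end{equation}
for a quadratic form $b$, possibly zero, and if each ramified fiber is either
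smooth, or multiplicative with its Weierstrass node lying over $H$.
\end{Definition}

Let $X$ be the minimal model of $y^2=f(t,x)$, $w^2=q(t)$, with zero section $O$.
Put
\begin{equation}
\label{eq:inv}
P=(\xi,bw)\in\MW(X),\qquad \jmath:w\mapsto-w,\qquad
\imath=(\text{translation by }P)\circ\jmath .
\end{equation}

\begin{Proposition}[Kond\=o \cite{Kondo}, cf.\ {\cite[\S3]{HS}}]
\label{prop:base}
If $(H,q)$ is admissible, then $X/\imath$ is an elliptic Enriques surface with
Jacobian $S$, and the image $B$ of $O$ is a smooth rational bisection.
Every elliptic Enriques surface with a smooth rational bisection arises in
this way.
\end{Proposition}

\begin{proof}
The ramified fibers are semistable, so the Weierstrass form stays minimal and
$X$ is a K3 surface. The section $P$ is disjoint from $O$ and satisfies
$\jmath(P)=-P$, so $\imath$ is an involution.
Its fixed points lie in the ramified fibers, where $\jmath$ fixes the identity
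component pointwise. On a smooth ramified fiber, $\imath$ is translation by
the point $(\xi,0)$ of order two.
On a multiplicative one, $\imath$ fixes the nodes if $P$ meets the identity
component, and rotates the cycle freely otherwise.
The latter happens exactly if $P$ passes through the Weierstrass node.

Conversely, let $q$ vanish at the two multiple fibers, which are semistable.
The bisection splits on the K3 cover into disjoint sections $O$ and $P$.
With $O$ as origin, the cover is the base change of $S$ by $w^2=q$.
The covering involution is the descent datum of a torsor under $S$, so it
differs from $\jmath$ by a translation, necessarily by $P$.
Being an involution, it forces $\jmath(P)=-P$.
Together with $P\cap O=\emptyset$, this says that $P=(\xi,bw)$ with quadratic
forms $\xi,b$. Admissibility follows from the description of the fixed points.
\end{proof}

Let $z$ be a singular point of $C$ in an unramified fiber.
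The component met by $P$ is given by Tate's algorithm \cite{Tate}:
\begin{itemize}
\item
It is the identity component if and only if $z\notin H$.
\item
For type $I_n$ and $z\in H$, its distance from the identity component is
$\frac12\min\{(H.C)_z,n\}$. This is visible in the local equation
$(x+y)(x-y)=t^n$.
\item
For type $I_n^*$, it is a \emph{near} component (a non-identity simple
component meeting the same double component as the identity component)
if and only if $H$ is tangent at $z$ to a simple line of the tangent cone
of $C$.
\end{itemize}
The components met by $O$ and $P$ correspond to those met by $B$.
Thus Lemma \ref{lem:fibers} translates as follows.

\begin{Criterion}
\label{crit}
Let $(H,q)$ be attached to $(Y,E,B)$.
A singular point of $C$ lies on $H$ if and only if its fiber is ramified or
contains a neighbor. In an unramified fiber containing a neighbor, $P$ meets
\begin{itemize}
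\item
in case (b), a component of $\tilde A_{k-1}$ adjacent to the identity component;
\item
in case (c), the opposite component of $I_4$ if $k=4$, and a near component
of $I_{k-5}^*$ if $k\geq5$;
\item
in case (d), the non-identity component of $I_2$.
\end{itemize}
Conversely, take an admissible pair with smooth ramified fibers for which $P$
meets the fibers in this way. Omitting from each reducible fiber the component
corresponding to $O$, and adding $B$, we obtain a configuration of type $R$.
\end{Criterion}

\section{Branch curves of extremal rational elliptic surfaces}
\label{s:RES}

By Miranda and Persson \cite{MP}, an extremal rational elliptic surface has one
of 16 configurations of singular fibers. The configuration determines the
surface, except for the one-parameter family $X_{11}(\lambda)$,
$\lambda\neq0,1$. Three of the surfaces are
\[
X_{22}:\ f=x^3-t,\qquad X_{33}:\ f=x^3-tx,\qquad X_{44}:\ f=x^3-t^2.
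\]
The others are listed in Table \ref{T:RES}. Each reducible fiber is followed by
the corresponding singular point $(t,x)$ of $C$, where $\infty$ stands for the
point $1/t=x/t^2=0$.

\begin{table}[ht!]
\[
\begin{array}{|lll|}
\hline
S & f & \text{reducible fibers}\\
\hline
X_{211} & x^3-3x-t & II^*/\infty\\
X_{431} & x^3-(3x-t)^2 & IV^*/\infty,\ I_3/(0,0)\\
X_{9111} & 4x^3-(tx-1)^2 & I_9/\infty\\
X_{5511} & 4x^2(x+t)-(tx-x-t)^2 & I_5/\infty,\ I_5/(0,0)\\
X_{3333} & 4x^3-t^2x^2-18tx+4t^3+27 &
 I_3/\infty,\ I_3/(3\omega,3\omega^2),\ \omega^3=1\\
\hline
X_{321} & x(x^2+x-t) & III^*/\infty,\ I_2/(0,0)\\
X_{411} & x(x^2-tx+1) & I_4^*/\infty\\
X_{141} & x((x-t)^2-x) & I_1^*/\infty,\ I_4/(0,0)\\
X_{8211} & x((x-1)^2-t^2x) & I_8/\infty,\ I_2/(0,1)\\
X_{6321} & x((x+t-1)^2+t^2(x-1)) & I_6/\infty,\ I_3/(0,1),\ I_2/(\frac12,0)\\
\hline
X_{4422} & x(x-1)(x-t^2) & I_4/\infty,\ I_4/(0,0),\ I_2/(\pm1,1)\\
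X_{222} & x(x-1)(x-t) & I_2^*/\infty,\ I_2/(0,0),\ I_2/(1,1)\\
X_{11}(\lambda) & x(x-t)(x-\lambda t) & I_0^*/\infty,\ I_0^*/(0,0)\\
\hline
\end{array}
\]
\caption{Equations and singular points of the branch curves}
\label{T:RES}
\end{table}

Reducible fibers of the same type are permuted transitively by automorphisms.
For the Hesse pencil $X_{3333}$ this is classical. In the other cases, map
$(t,x)$ to
\[
\begin{array}{llll}
(-1/t,(x+t)/t^2) & \text{on } X_{5511},\qquad &
(1/t,x/t^2) & \text{on } X_{4422}\text{ and }X_{11}(\lambda),\\
(1-t,1-x) & \text{on } X_{222}, &
(-t,x) & \text{on } X_{4422}.
\end{array}
\]

In the first ten rows, $C$ has exactly one component which is not a parabola.
Table \ref{T:par} gives a birational parametrization $\gamma(u)=(t(u),x(u))$ of
this component, and its slope $m=x'/t'$.
The last two columns are explained in \ref{ss:tangent}.

\begin{table}[ht!]
\small
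\[
\begin{array}{|llll|ll|}
\hline
S & t(u) & x(u) & m(u) & \Phi & (s,p)\\
\hline
X_{211} & u^3-3u & u & 1/(3u^2-3) & s^2+p+1 & (\mu,-\mu^2-1)\\
X_{431} & u^3+3u^2 & u^2 & 2/(3u+6) & s+1 & (-1,\mu)\\
X_{9111} & u^2+2/u & 1/u^2 & 1/(u-u^4) & s^3+1 & (-1,\mu)\\
X_{5511} & (u+1)^2(u+2)/u & (1+1/u)^2 & 1/(u-u^2-u^3) & s^2+5s+5+p &
 (\mu-2,1-\mu-\mu^2)\\
X_{3333} & u^2+2/u & 2u+1/u^2 & 1/u & 1 & \\
X_{321} & u^2+u & u & 1/(2u+1) & 1 & \\
X_{411} & u+1/u & u & u^2/(u^2-1) & p+1 & (\mu,-1)\\
X_{141} & u^2+u & u^2 & 2u/(2u+1) & 1 & \\
X_{8211} & u-1/u & u^2 & 2u^3/(u^2+1) & s & (0,-\mu)\\
X_{6321} & (u-1)^2/u & u(2-u) & -2u^2/(u+1) & 1 & \\
\hline
\end{array}
\]
\caption{The components which are not parabolas}
\label{T:par}
\end{table}

\section{Bitangent parabolas}
\label{s:bit}

We call a parabola $H\not\subset C$ a \emph{bitangent} if $H\cdot C\geq2Z$ for
an effective divisor $Z$ of degree two on $H$.
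By \eqref{eq:qb}, the parabola of an admissible pair is either a component of
$C$ or a bitangent. In the latter case it determines $q$ up to a scalar,
and hence the Enriques surface.

\begin{Lemma}
\label{lem:env}
Let $V$ be an irreducible variety of bitangents of positive dimension.
Then $\dim V=1$, and a general $H\in V$ has the following properties.
\begin{enumerate}[(i)]
\item
Outside $Z$, it meets $C$ transversally and only in smooth fibers.
\item
If $Z$ is reduced, then each of its points is either a point of simple tangency
which moves with $H$, or a singular point of $C$ at which $H$ is tangent to no
branch.
\item
If $Z=2z$, then $z$ is a singular point of $C$, and $V$ is dense in a pencil of
parabolas with a fixed tangent at $z$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Shrinking $V$, we may assume that it is smooth and that the zeros of
$f(t,\xi(t))$ have constant multiplicities.
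We may also assume that $H$ meets $C$ in a singular fiber only at base points
of $V$, and that $H$ is tangent to a branch of $C$ at a base point only if all
members of $V$ are.

A tangent vector $\dot\xi\neq0$ to $V$ at $H$ is a quadratic form, so it has
exactly two zeros on $H\cong\PP^1$.
It vanishes at each base point, and doubly so if the members of $V$ have a
common tangent there.
At a smooth point $z$ of $C$ with $(H.C)_z=e\geq2$, it vanishes to order at
least $e-1$. Indeed, this holds for the derivative $f_x\dot\xi$ of $f(t,\xi)$,
and $f_x(z)\neq0$.

Since $C$ has at most triple points, $(H.C)_z\geq4$ forces $H$ to be tangent to
a branch. Hence $\dot\xi$ vanishes on $Z$ in all cases, and its divisor
equals $Z$. This determines $\dot\xi$ up to a scalar, so $\dim V=1$.
A failure of (i) or (ii), or a smooth point $z$ in (iii), would give
$\dot\xi$ a third zero.
\end{proof}

\begin{Corollary}
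\label{cor:env}
Let $H\in V$ be general.
If $H$ belongs to an admissible pair, then both ramified fibers are smooth.
If $Z$ is reduced and contains no triple point of $C$, then $H$ does belong to
an admissible pair.
\end{Corollary}

\begin{proof}
The second claim is immediate from (i) and (ii). For the first, we show that
$(H.C)_z$ is even whenever $z\in H\cap C$ lies in a multiplicative fiber.
By (i) we have $z\in Z$. In case (ii) the multiplicity is $2$.
In case (iii), write the pencil as $\xi+c\tau^2$ with a local parameter $\tau$.
The coefficient of $c^2$ in $f(t,\xi+c\tau^2)$ is $\frac12f_{xx}\tau^4$, and
$f_{xx}(z)\neq0$. So the general multiplicity is $4$.
\end{proof}

\subsection{Drawing tangents}
\label{ss:tangent}

Let $\Gamma$ be a component of $C$, parametrized by Table \ref{T:par}, or by
$t=u$ if it is a parabola.
The parabolas tangent to $\Gamma$ at a general point $\gamma(u)$ are
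\begin{equation}
\label{eq:xi}
\xi=x(u)+m(u)\,(t-t(u))+c\,(t-t(u))^2 .
\end{equation}
There are three ways to impose a second contact.

\subsubsection{Passing through a singular point $z$}
\label{sss:point}
This is a linear equation for $c$ with a unique solution; for $z=\infty$ it
reads $c=0$. If $\Gamma$ is a parabola through $z$, the solution is $\Gamma$
itself. Otherwise we obtain one family of bitangents, with parameter $\mu=u$.

\subsubsection{Touching a parabola $\Gamma'\subset C$, $\Gamma'\neq\Gamma$}
\label{sss:par}
Translate $x$ so that $\Gamma'=\{x=0\}$. Then the discriminant of $\xi$ has to
vanish, i.e.\ $c=m(u)^2/4x(u)$.
If $\Gamma$ is a parabola tangent to $\Gamma'$, the solution is $\Gamma$ itself.
Otherwise we again obtain one family, with parameter $\mu=u$.

\subsubsection{Touching $\Gamma$ at a second moving point $\gamma(v)$}
\label{sss:self}
Here $\Gamma$ is not a parabola.
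A quadratic polynomial with given values and slopes at two points exists if and
only if the mean of the slopes equals the slope of the chord.
Put $s=u+v$ and $p=uv$. Substituting from Table \ref{T:par}, one finds
\begin{equation}
\label{eq:Phi}
\begin{split}
(t(u)-t(v))(m(u)+m(v))&-2(x(u)-x(v))\\
&=\kappa\,(u-v)^3\,m(u)\,m(v)\,\Phi(s,p),
\end{split}
\end{equation}
where $\kappa$ is a non-zero constant times a power of $p$, and $\Phi$ is listed
in the table. So the families correspond to the components of $\Phi=0$.
For $X_{9111}$ there are three, and they are permuted by the automorphisms
$u\mapsto\omega u$, $(t,x)\mapsto(\omega^2t,\omega x)$.
Up to symmetry, there is thus one family on each of six surfaces.
Its parameter $\mu$ is given in the last column of Table \ref{T:par}, and $\xi$
is determined by the linear condition that $(u^2-su+p)^2$ divides
the Laurent polynomial $\xi(t(u))-x(u)$.

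\begin{Example}[$R=A_3+3A_2$]
For $X_{3333}$, the polynomial $-f$ is the discriminant of
$\zeta^3-t\zeta^2+x\zeta-1$.
With $z=\infty$, construction \ref{sss:point} gives the tangent lines
$\xi=t/\mu+\mu-1/\mu^2$. Along such a line the cubic has the root $1/\mu$, and
\[
f(t,\xi)=\bigl(4\mu-(t-1/\mu)^2\bigr)\cdot\bigl(t/\mu-\mu-2/\mu^2\bigr)^2 .
\]
This displays $q$ and $b$.
The bisection $B$ extends one of the four summands $A_2$ to $A_3$.
\end{Example}

\section{Explicit families}
\label{s:fam}

Table \ref{T:fam} describes each family by $S$ and $\xi$.
Unless it is listed, $q$ is the square-free part of $f(t,\xi(t))$ in
$\Q(\mu)[t]$, as in \eqref{eq:qb}.
The Enriques surface is $X/\imath$, with $\imath$ from \eqref{eq:inv}.
\emph{The two families of type $D_6+A_3$ also count as families of type $3A_3$.}

\begin{table}[p]
\small
\renewcommand{\arraystretch}{1.08}
\[
\begin{array}{|lll|}
\hline
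R & S & \xi\\
\hline
\multicolumn{3}{|c|}{\text{case (a)}}\\
E_8+A_1 & X_{211} &
 -(t^2+2\mu(3-5\mu^2)t+(\mu^2+1)^2(5\mu^2-4))/(12\mu(\mu^2-1)^2)\\
E_6+A_2+A_1 & X_{431} & (t^2+(6\mu+4)t-2\mu^3)/(3(\mu+2)^2)\\
A_8+A_1 & X_{9111} & (t^2+3\mu t+3(\mu^2+\mu+1))/((1-\mu)(\mu+2)^2)\\
2A_4+A_1 & X_{5511} & (t^2-(5\mu^2+5\mu+1)t-\mu^5)/((1-\mu)(\mu^2+3\mu+1)^2)\\
E_7+2A_1 & X_{321} & (t+3\mu^2+\mu)^2/(4\mu(2\mu+1)^2)\\
D_8+A_1 & X_{411} & \mu(\mu t+\mu^2-3)^2/(4(\mu^2-1)^2)\\
D_8+A_1 & X_{411} & ((t+\mu)^2-4)/(4\mu)\\
D_5+A_3+A_1 & X_{141} & (t+\mu^2)^2/(2\mu+1)^2\\
A_7+2A_1 & X_{8211} & \mu^2(\mu t+2)^2/(\mu^2+1)^2\\
A_7+2A_1 & X_{8211} & \mu(\mu t^2+2\mu-2)/(\mu^2-1)\\
A_5+A_2+2A_1 & X_{6321} & \mu(\mu t+\mu-3)^2/((2-\mu)(\mu+1)^2)\\
2A_3+3A_1 & X_{4422} & 1+(\mu t-1)^2/(\mu^2-1)\\
D_6+3A_1 & X_{222} & (t+\mu)^2/(4\mu)\\
2D_4+A_1 & X_{11}(\mu) & (t+1)^2/4\\
\hline
\multicolumn{3}{|c|}{\text{case (b)}}\\
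E_6+A_3 & X_{431} & t(2\mu(\mu+3)(2\mu+3)-t)/(3\mu(\mu+2)(\mu+3)^2)\\
A_9 & X_{9111} & (\mu t-2\mu^3-1)/(\mu^2(1-\mu^3))\\
A_5+A_4 & X_{5511} & (\mu t-(\mu+1)^4)/(\mu^2(1-\mu-\mu^2))\\
A_3+3A_2 & X_{3333} & (\mu t+\mu^3-1)/\mu^2\\
E_7+A_2 & X_{321} & t((\mu+1)(3\mu+1)-t)/((\mu+1)^2(2\mu+1))\\
D_5+A_4 & X_{141} & t(t+2\mu^2(\mu+1))/((\mu+1)^2(2\mu+1))\\
A_8+A_1 & X_{8211} & \mu^2(2\mu t+3-\mu^2)/(\mu^2+1)\\
A_7+A_2 & X_{8211} & 1+\mu t(\mu t+2)/(\mu^2+1)\\
A_7+A_2 & X_{8211} & (1-t/\mu)^2\\
A_6+A_2+A_1 & X_{6321} & \mu(\mu^2-3\mu+4-2\mu t)/(\mu+1)\\
A_5+A_3+A_1 & X_{6321} & 1-\mu t(\mu t+2\mu-2)/(\mu^2-1)\\
A_5+A_3+A_1 & X_{6321} & (1-t/\mu)^2\\
A_5+2A_2 & X_{6321} & \mu^2(1-2t)(2\mu t+5\mu-3)/((\mu+1)(2\mu-1)^2)\\
A_4+A_3+2A_1 & X_{4422} & 2\mu t-\mu^2\\
2A_3+A_2+A_1 & X_{4422} & (t-\mu)^2/(1-\mu)^2\\
D_6+A_2+A_1 & X_{222} & (t-\mu)^2/(1-\mu)^2\\
\hline
\multicolumn{3}{|c|}{\text{cases (c) and (d)}}\\
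D_9 & X_{411} & t+\mu\\
D_7+2A_1 & X_{222} & t+\mu\\
D_6+A_3 & X_{141} & \mu\\
D_5+D_4 & X_{11}(\mu) & 1\\
D_4+A_3+2A_1 & X_{4422} & \mu\\
3A_3 & X_{4422} & \mu(t^2-1)+1\\
\hline
\multicolumn{3}{|c|}{H\subset C}\\
A_7+2A_1,\ A_8+A_1 & X_{8211} & 0,\quad q=t-\mu\\
A_5+2A_2 & X_{6321} & 0,\quad q=t-\mu\\
D_4+A_3+2A_1 & X_{4422} & 0,\quad q=t-\mu\\
D_6+A_3 & X_{141} & 0,\quad q=t(t-\mu)\\
\hline
\end{array}
\]
\caption{The families for the 31 maximal root types}
\label{T:fam}
\end{table}

\begin{Proposition}
\label{prop:fam}
The general member of each family of type $R$ in Table \ref{T:fam} is an
Enriques surface supporting $R$.
All but finitely many Enriques surfaces supporting $R$ belong to these families.
\end{Proposition}

The proof takes up the rest of this section.
We attach $S$ and $(H,q)$ to $Y$ by Propositions \ref{prop:E} and
\ref{prop:base}, and we freely discard finitely many surfaces $Y$.

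\subsection{Parabolas contained in $C$}

If $H\subset C$, then $P$ has order two. So it meets an unramified $I_n$ fiber
in the identity component or in the opposite one.
Only finitely many $Y$ have two singular ramified fibers, and we discard them.
Up to symmetry, the following list gives all pairs $(S,\xi)$, together with the
fibers whose singular point lies on $H$.
\[
\begin{array}{lll|lll}
X_{8211} & 0 & I_8 & X_{411} & 0 & I_4^*\text{ (not near)}\\
X_{6321} & 0 & I_6,\ I_2 & X_{321},X_{33} & 0 & III^*,\ \tilde A_1\\
X_{4422} & 0 & I_4,\ I_4 & X_{222} & 0 & I_2^*\text{ (not near)},\ I_2\\
X_{141} & 0 & I_4,\ I_1^*\text{ (near)} & X_{222} & t & I_2^*,\ I_2,\ I_2\\
X_{4422} & 1 & I_4,\ I_2,\ I_2 & X_{11}(\lambda) & 0 & I_0^*,\ I_0^*
\end{array}
\]
In each entry at most one fiber is ramified, and it is multiplicative.
All other listed fibers must contain a neighbor.
Criterion \ref{crit} therefore excludes the right-hand column.
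In the left-hand column, it forces the first listed fiber to be ramified,
up to symmetry. The second zero of $q$ is free, and the pair is admissible when
this zero is general.

The curve $B$ meets a single component of the double fiber, transversally.
Omitting that component, the five entries give
\[
A_7+2A_1,\qquad A_5+2A_2,\qquad D_4+A_3+2A_1,\qquad D_6+A_3,\qquad 3A_3 .
\]
Only in the first entry may the double fiber contain a neighbor instead,
and this gives $A_8+A_1$.
The first four entries form the last block of Table \ref{T:fam}.
In the fifth, $B$ and its two neighbors form a $D_6$ together with three
components of the double fiber. So these surfaces support $D_6+A_3$ and are
accounted for under that type.

\subsection{Reduction to general bitangents}

Now let $H$ be a bitangent. By Lemma \ref{lem:env}, the bitangents for a given
$S$ form a variety of dimension at most one.
On $X_{22}$, $X_{33}$ and $X_{44}$, the group $\C^*$ acts by weighted scaling
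and fixes no parabola but $x=0$. Hence the bitangents fall into finitely many
orbits, and we discard these three surfaces.

On $X_{11}(\lambda)$, the parabola $H$ contains at most one singular point by
Criterion \ref{crit}. It is therefore moved by the automorphisms
$(t,x)\mapsto(at,ax)$, and we may replace it by a general member of its orbit.
On the twelve remaining surfaces we discard finitely many bitangents.

Thus we may assume that $H$ is a general member of a curve of bitangents.
By Corollary \ref{cor:env}, both ramified fibers are smooth.

\subsection{Case (a)}

Here $H$ avoids the singular points of $C$, so by Lemma \ref{lem:env} it touches
$C$ at two moving points.
If they lie on the same component, we obtain the six families of
\ref{sss:self}. Otherwise one of them lies on a parabola, and \ref{sss:par}
applies. This gives one family for each of the five curves $C$ with two
components.

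If $C$ consists of three parabolas, we have to choose two which are not
tangent. On $X_{4422}$ these are $x=1$ and $x=t^2$.
On $X_{222}$ they are $x=0$ and $x=t$ up to symmetry.
The same holds on $X_{11}(\lambda)$ after changing $\lambda$.
There the parameter of the tangent can be scaled to $1$, and $\lambda$ takes
its place. This yields the first block of Table \ref{T:fam}.

\subsection{Case (b)}

Here $H$ contains exactly one singular point $z$, in a fiber $I_k$, and
$\min\{(H.C)_z,k\}=2$. If $Z=2z$, then $k=2$. But the general parabola with a
fixed tangent at a node has $(H.C)_z\leq3$, so this contradicts
Lemma \ref{lem:env} (iii).
Hence $H$ touches $C$ at a moving point.

By \ref{sss:point}, there is one family for each component of $C$ which is not
a parabola through $z$. Up to symmetry, Table \ref{T:RES} contains 14 pairs
$(S,z)$. There are two such components for $(X_{8211},I_2)$ and
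$(X_{6321},I_3)$, and one in all other cases.
This yields the second block.

\subsection{Cases (c) and (d)}

In case (c), Criterion \ref{crit} prescribes a singular point of $C$, which we
may take to be $\infty$, and the tangent of $H$ there.
This is the tangent of the tacnode if $k=4$, and a simple line of the tangent
cone if $k\geq5$. On $X_{11}(\lambda)$ the three choices are again equivalent
after changing $\lambda$, and we rescale $\xi$ to $1$.
In case (d), the parabola passes through the two nodes on $X_{4422}$.
Each time $H$ moves in a pencil, and this yields the third block.

\subsection{Existence}

In cases (a), (b) and (d), the general member of each family is admissible
with smooth ramified fibers by Corollary \ref{cor:env}.
It contains no further singular point of $C$ by Lemma \ref{lem:env} (i).
The same holds in case (c), since there $f(t,\xi(t))$ is visibly a quadratic
polynomial whose zeros are distinct and lie under smooth fibers.
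So the surfaces support $R$ by Criterion \ref{crit}.
Finally, both families of type $D_6+A_3$ support $3A_3$, by reversing the
exchange in the proof of Lemma \ref{lem:fibers}.
This proves Proposition \ref{prop:fam}. \qed

\section{Moduli components}
\label{s:comp}

\subsection{Dimension, rationality and the upper bound}
\label{ss:dim}

In each row of Table \ref{T:fam}, the polynomials $f,\xi,q,b$ have coefficients
in $\Q(\mu)$. Hence $X$ and $\imath$ are defined over $\Q(\mu)$, and we obtain a
family of Enriques surfaces over an open subset of $\PP^1_\Q$.

None of these families is constant in moduli.
Indeed, an Enriques surface has only countably many pairs $(E,B)$, and each
determines $(S,H,q)$ up to isomorphism. Such a triple occurs for only finitely
many $\mu$. For $X_{11}(\mu)$ this holds because the $j$-invariant varies.
The other surfaces $S$ in the table have at least three singular fibers, hence
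only finitely many automorphisms preserving the zero section.

By Proposition \ref{prop:fam} and Lemma \ref{lem:def}, the irreducible
components of $\cM_R$ are thus the closures in $\cM_R$ of the curves swept out
by the families of type $R$. This proves Theorem \ref{thm} (i), (iii) and (iv).
There are three families for each of
\[
A_7+2A_1,\qquad A_8+A_1,\qquad 3A_3,
\]
two for each of
\[
A_7+A_2,\quad A_5+A_3+A_1,\quad A_5+2A_2,\quad D_8+A_1,\quad D_6+A_3,\quad
D_4+A_3+2A_1,
\]
and one for each of the other 22 types. This gives the upper bound in (ii).

\subsection{Root type $R=A_7+2A_1$}

Each of the three families has $S=X_{8211}$ and $\rho(X)\geq19$.
There are only countably many K3 surfaces with $\rho=20$, each with countably
many automorphisms. So a very general member has $\rho(X)=19$.

\begin{Proposition}
\label{prop:three}
For very general members of the three families of type $A_7+2A_1$, in the order
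of Table \ref{T:fam}, the number $d=|\disc\NS(X)|$ equals $64$, equals $16$,
and is at most $4$.
\end{Proposition}

\begin{proof}
We use the height and discriminant formulas from \cite[\S11]{SSh}.
The section $T=(1,\sqrt{-1}\,t)$ has order four. In the third family, $X$ has
reducible fibers $I_{16},I_2,I_2$, so $d\leq 64/4^2=4$.

In the first two families, $X$ has reducible fibers $I_8,I_8,I_2,I_2$.
The group $\MW(X)$ has rank one, and $\hgt(P)=4$.
The section $T$ meets both $I_8$ fibers at distance two from the identity
component, and both $I_2$ fibers non-trivially.
After adding a multiple of $T$, any section therefore meets the first $I_8$
fiber either in the identity component, or in an adjacent component while
meeting at most one $I_2$ fiber non-trivially. Unless it equals $O$, its height
is then at least
\[
\min\{4-2-1,\ 4-\tfrac78-2-\tfrac12\}=\tfrac58 .
\]
So $T$ generates the torsion, and modulo torsion $P$ is $n$ times a generator
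with $n\in\{1,2\}$. Consequently
\[
d=\frac{8^2\cdot2^2}{4^2}\cdot\frac4{n^2}=\frac{64}{n^2},
\]
and $n=2$ if and only if $P$ or $P+T$ is divisible by two.

We decide this by $2$-descent \cite[\S15]{Cassels}.
Put $t=u-1/u$, so that $f$ has the roots $0,u^2,u^{-2}$, and let $K=\C(u,w)$.
Then $Q\mapsto x(Q)-u^2$ induces an injective homomorphism
\[
\MW(X)/2\MW(X)\to K^*/K^{*2}.
\]
(The root $0$ is not needed, since $x(Q)$ is the norm of $x(Q)-u^2$ up to a
square.) In the second family,
\[
\xi-u^2=\frac{(u-\mu/u)^2}{\mu^2-1}
\]
is a square, so $n=2$. In the first family,
\[
\xi-u^2=-\frac{(u-\mu)^2}{(\mu^2+1)^2u^2}\;r,\qquad
r=(2\mu^2+1)u^2+2\mu u-\mu^2 .
\]
Thus $P$ and $P+T$ map to $r$ and $(1-u^2)r$.
An element of $\C(u)$ is a square in $K$ only if it is a square or $q$ times a
square in $\C(u)$. The ramified fibers are smooth, so $q$ has four simple zeros
on the $u$-line, all different from $\pm1$.
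Hence neither $r$ nor $(1-u^2)r$ is a square in $K$, and $n=1$.
\end{proof}

It follows that the three families sweep out three different curves in $\cM$.
Together with \ref{ss:dim}, this proves Theorem \ref{thm}. \qed

\begin{Remark}
Table \ref{T:fam} often uses other fibrations and coordinates than the table
in \cite{S1}, and different rows may describe the same Enriques surfaces.
For the other eight types with more than one family, such coincidences are
studied in \cite{S1}. They play no role in Theorem \ref{thm}, and we have not
determined them here.
\end{Remark}

\end{document}
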